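\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Translation-invariant derivations and coboundaries]{Translation-invariant derivations and coboundaries of the dyadic odometer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA$ be an algebra of measurable functions with $L_\infty(0,1)\subset\cA\subset S(0,1)$. We give a short proof that every derivation $\delta:\cA\to S(0,1)$ which commutes with the dyadic translations is zero. This contains the theorem of Ber, Huang, Kudaybergenov and Sukochev on complete symmetric $\Delta$-normed algebras. The proof consists in applying $\delta$ to one identity, which expresses a bounded function as a coboundary of the dyadic odometer plus a countably valued function.
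\end{abstract}

\subjclass[2020]{46L57, 47B47, 37A20, 26A24}
\keywords{Derivations; measurable functions; dyadic translations; odometer; coboundaries.}

\maketitle

\section{Introduction}

Let $S(0,1)$ denote the algebra of complex Lebesgue measurable functions on the unit interval, taken modulo equality almost everywhere, and let $\cA$ be a subalgebra. By a \emph{derivation} we mean a linear map $\delta:\cA\to S(0,1)$ such that $\delta(xy)=\delta(x)y+x\delta(y)$ for $x,y\in\cA$. No continuity is required. Ber, Chilin and Sukochev \cite{BCS} and Kusraev \cite{Kusraev} found that $S(0,1)$ carries non-zero derivations. By \cite[Theorem 3.1]{BCS}, some of them even extend ordinary differentiation.

Ordinary differentiation commutes with the translations
$$
(\alpha_n(x))(t)=x(\{t-2^{-n}\}),\qquad n\ge 1,
$$
where $\{\cdot\}$ is the fractional part. So does the approximate derivative $\partial_{AD}$, which is defined on the almost everywhere approximately differentiable functions (see \cite{BKS}). Ber, Huang, Kudaybergenov and Sukochev showed that this symmetry is lost in every extension to $S(0,1)$. Their result is as follows.

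\begin{theorem}[{\cite[Theorem 1.1]{BHKS}}]\label{main}
Suppose that $\cA\subset S(0,1)$ is a $*$-subalgebra with a complete symmetric $\Delta$-norm for which the simple functions are dense. If a derivation $\delta:\cA\to S(0,1)$ satisfies $\delta\circ\alpha_n=\alpha_n\circ\delta$ for every $n\ge1$, then $\delta=0$. In particular, no translation-invariant derivation of $S(0,1)$ extends $\partial_{AD}$.
\end{theorem}

The only earlier proof known to us is the gliding hump argument in \cite[Section 3.2]{BHKS}. Assuming $\delta\ne0$, it uses ergodicity to obtain a function $g$ with $1\le\delta(g)\le\gamma$. From $g$ it builds a series of antiperiodic functions which are small in $\cA$ and have rapidly growing images under $\delta$. A chain of estimates then shows that the sum $h$ satisfies $|\alpha_n(\delta(h))-\delta(h)|\ge\gamma^{n^2}$ for large $n$, and this is shown to be impossible.

In the present paper we replace that construction by the identity
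\begin{equation}\label{identity}
f=h-h\circ\theta+s .
\end{equation}
Here $f$ is an arbitrary bounded function, $\theta$ is the dyadic odometer, $h$ is bounded, and $s$ takes countably many values. An invariant derivation annihilates $s$ and commutes with $\theta$, so that $\delta(f)=\delta(h)-\delta(h)\circ\theta$. A non-negative function of the form $y-y\circ\theta$ must vanish, and the theorem follows. Neither ergodicity nor the $\Delta$-norm is needed, and the size of $\delta(h)$ is never estimated. Accordingly, the conclusion holds for every algebra containing $L_\infty(0,1)$ (Theorem \ref{general}).

The ingredients are known. Identity \eqref{identity} is a variant of the fact that a cocycle of the odometer is cohomologous to one with values in a countable dense subgroup; see Bezuglyi and Sanadhya \cite[Section 5]{BS}, who build on work of Golodets and of Golodets and Sinel'shchikov. We obtain it directly by summing along Rokhlin towers, the usual device for showing that coboundaries are dense (cf.\ \cite{PS}). The vanishing of non-negative coboundaries is folklore. As in \cite{BHKS}, we exploit the locality of derivations and approximation by simple functions. Our contribution is the observation that these facts yield Theorem \ref{main}. Everything we use is proved below.

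\section{Preliminaries}

We regard functions as defined on $[0,1)$ and write $m$ for Lebesgue measure. A \emph{simple} function is a measurable function with finitely many values.

\subsection{Symmetric spaces}\label{sym}
Let $\mu(x)$ be the decreasing rearrangement of $|x|$. From the definition of a symmetric $\Delta$-normed space $\cA$ we need only that $\cA$ is a linear space for which $x\in\cA$ and $\mu(z)\le\mu(x)$ imply $z\in\cA$.

If such a space is non-zero, it contains $L_\infty(0,1)$. Indeed, a non-zero $x\in\cA$ satisfies $|x|\ge\varepsilon\chi_B$ with $\varepsilon>0$ and $m(B)>0$. Hence $\cA$ contains all bounded functions supported in an interval of length at most $m(B)$, and these span $L_\infty(0,1)$.

\subsection{Locality of derivations}
The following properties are standard (see \cite[Proposition 2.3]{BCS}). Let $\delta$ be a derivation defined on an algebra $\cA\supset L_\infty(0,1)$, and let $E$ be a measurable set. The Leibniz rule applied to $\chi_E^2=\chi_E$ gives $(1-2\chi_E)\delta(\chi_E)=0$, so $\delta(\chi_E)=0$. Therefore $\delta$ vanishes on simple functions, and $\delta(\chi_Ex)=\chi_E\delta(x)$ for $x\in\cA$. In particular, for $x,z\in\cA$,
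\begin{equation}\label{local}
x=z\ \text{ on }E\quad\Longrightarrow\quad\delta(x)=\delta(z)\ \text{ on }E .
\end{equation}

\subsection{The dyadic odometer}
Write $t\in[0,1)$ in binary form $t=0.t_1t_2\ldots$, with infinitely many zeros. The \emph{odometer} of von Neumann and Kakutani adds $1$ to the first digit and carries to the right:
$$
\theta(0.\underbrace{1\ldots1}_{n-1}0\,t_{n+1}t_{n+2}\ldots)=0.\underbrace{0\ldots0}_{n-1}1\,t_{n+1}t_{n+2}\ldots,\qquad n\ge1 .
$$
Thus $\theta$ moves $J_n=[1-2^{1-n},1-2^{-n})$ onto $[2^{-n},2^{1-n})$ by a dyadic translation. The intervals $J_n$ partition $[0,1)$ and their images partition $(0,1)$, so $\theta$ preserves $m$.

Each application of $\theta$ increases the integer $t_1+2t_2+\dots+2^{n-1}t_n$ by $1$ modulo $2^n$, and this integer is zero exactly when $t<2^{-n}$. Hence the entrance time
$$
\tau_n(t)=\min\{k\ge0:\ \theta^k(t)<2^{-n}\}
$$
is a simple function with $\tau_n<2^n$.

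\section{Vanishing of translation-invariant derivations}

We shall prove Theorem \ref{main} in the following stronger form.

\begin{theorem}\label{general}
Let $\cA$ be any subalgebra of $S(0,1)$ containing $L_\infty(0,1)$. If a derivation $\delta:\cA\to S(0,1)$ commutes on $L_\infty(0,1)$ with every $\alpha_n$, then $\delta=0$.
\end{theorem}

\subsection{A decomposition of bounded functions}
We first establish \eqref{identity}, which does not involve $\delta$.

\begin{lemma}\label{cob}
For every $f\in L_\infty(0,1)$ there are $h,s\in L_\infty(0,1)$ such that $f=h-h\circ\theta+s$ and $s$ agrees with a simple function on each interval $[2^{-n},1)$.
\end{lemma}

\begin{proof}
Take a bounded representative of $f$ and approximate it uniformly within $4^{-n}$ by simple functions. Passing to successive differences, we get $f=\sum_{n\ge1}d_n$, where the $d_n$ are simple and $|d_n|\le C4^{-n}$ for some constant $C$. Put
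$$
h_n(t)=\sum_{0\le k<\tau_n(t)}d_n(\theta^k(t)),\qquad s_n=d_n-h_n+h_n\circ\theta .
$$
These functions are simple, and $|h_n|\le C2^{-n}$. Hence the series $h=\sum_n h_n$ and $s=\sum_n s_n$ converge uniformly, and $f=h-h\circ\theta+s$.

If $t\ge2^{-n}$, then $\tau_n(t)=1+\tau_n(\theta(t))$. This gives $h_n(t)=d_n(t)+h_n(\theta(t))$, that is, $s_n(t)=0$. Consequently $s=s_1+\dots+s_n$ on $[2^{-n},1)$.
\end{proof}

\subsection{The proofs of Theorems \ref{general} and \ref{main}}
It remains to apply $\delta$ to this decomposition.

\begin{proof}[Proof of Theorem \ref{general}]
Fix $x\in\cA$ and $N\in\mathbb N$, and let
$$
E=\{|x|\le N\}\cap\{\re\delta(x)>0\}.
$$
Write $\chi_Ex=h-h\circ\theta+s$ as in Lemma \ref{cob}. By \eqref{local}, $\delta(s)$ vanishes on each $[2^{-n},1)$, so $\delta(s)=0$. On $J_n$ the map $\theta$ is a translation by a multiple of $2^{-n}$, so composition with $\theta$ agrees there with a power $\alpha$ of $\alpha_n$. Using \eqref{local} again, we get
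$$
\delta(h\circ\theta)=\delta(\alpha(h))=\alpha(\delta(h))=\delta(h)\circ\theta\quad\text{on }J_n .
$$
Since the $J_n$ cover $[0,1)$, the function $y=\re\delta(h)$ satisfies
$$
y-y\circ\theta=\chi_E\re\delta(x).
$$
It follows that the bounded function $\arctan y-(\arctan y)\circ\theta$ is non-negative, and strictly positive on $E$. Its integral is zero because $\theta$ preserves $m$. Hence $m(E)=0$.

As $N$ is arbitrary, $\re\delta(x)\le0$ for all $x\in\cA$. Applying this to $\pm x$ and $\pm ix$, we obtain $\delta(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\cA\neq\{0\}$. Then $\cA\supset L_\infty(0,1)$ by Section \ref{sym}, and Theorem \ref{general} gives $\delta=0$. For the last assertion, apply Theorem \ref{general} to $S(0,1)$ and note that $\partial_{AD}$ sends the function $t\mapsto t$ to $1$.
\end{proof}

We close by noting that the argument is not specific to dyadic translations.

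\begin{rem}
Theorem \ref{general} remains true if the family $\{\alpha_n\}$ is replaced by composition with a single irrational rotation $\theta(t)=\{t+a\}$. Indeed, the points $\{ka\}$, $k\ge0$, are dense, so finitely many of them meet every arc of length $2^{-n}$. Thus the entrance time $\tau_n$ of this rotation is bounded by a constant $K_n\ge1$. In Lemma \ref{cob}, approximate $f$ within $2^{-n}/(K_n+K_{n+1})$ instead of $4^{-n}$. Then $\sum_nK_n\sup|d_n|<\infty$, and the series for $h$ and $s$ again converge uniformly. The equality $\delta(h\circ\theta)=\delta(h)\circ\theta$ now holds by hypothesis, and the rest of the proof is unchanged.
\end{rem}

\end{document}
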